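\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{conjecture}[equation]{Conjecture}
\newtheorem*{TverbergTheorem}{Theorem~\ref{theorem: Tverberg}}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hk}{\mathcal{H}_k}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
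\DeclareMathOperator{\res}{res}

\begin{document}

\title{A Tverberg theorem for unitary orbits of matrix tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study convex combinations of simultaneous unitary conjugates of $u$-tuples
of traceless Hermitian $k\times k$ matrices. When $k$ is a prime power, any
$(k-1)u+1$ such tuples are shown to have conjugates whose convex hull contains
zero. This number is optimal, and it is the same as for commuting matrices.
Our second result is the underlying Borsuk--Ulam theorem for joins of
$\PU(k)$-spaces, which holds exactly when $k$ is a prime power. As consequences,
we obtain an optimal necklace splitting theorem for matrix-valued functions,
and we prove Weaver's quantum Tur\'an conjecture, in prime power code dimension,
for a class of noncommutative block diagonal operator systems. The method also
applies to all orthogonal Lie algebras and to four of the exceptional ones.
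Weaver's conjecture in general is not settled here.
\end{abstract}

\maketitle

\section{Introduction}
\label{section: introduction}

For $k\geq 2$, let $\Hk$ be the real vector space of traceless Hermitian
$k\times k$ matrices. The group $\PU(k)$ acts on the space $\Hk^u$ of $u$-tuples
by simultaneous conjugation. Call a list of orbits \emph{balanced} if one can
pick a point from each orbit so that the convex hull of the chosen points
contains~$0$. We are interested in the least number $\tau(k,u)$ such that every
list of $\tau(k,u)$ orbits, with repetitions allowed, is balanced.

Every orbit has barycenter~$0$, so B\'ar\'any's colorful Carath\'eodory theorem
\cite{Barany} gives $\tau(k,u)\leq (k^2-1)u+1$. If the entries of each tuple
commute, then one can diagonalize them, and $(k-1)u+1$ orbits are enough
(Example~\ref{example: commuting}). This commutative statement is close to
Sober\'on's version of Tverberg's theorem with equal coefficients \cite{Soberon}.
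Carath\'eodory numbers of orbits of compact groups were asked for in \cite{SSS},
and B\'ar\'any and Karasev \cite{BK} asked for nontrivial bounds in terms of
the dimension of the representation and the dimension or rank of the group.
The case of a single coadjoint orbit is studied in \cite{Tsanov}.
Finding $\tau(k,u)$ is the colorful form of this problem, at the origin, for
tuples of matrices.

The same number arises in quantum error correction. An \emph{operator system}
is a subspace $\Acal\subseteq M_N(\C)$ that contains the identity and is closed
under adjoints. A \emph{$k$-anticlique}, or code, for $\Acal$ is an isometry
$R\colon\C^k\to\C^N$ such that $R^*AR$ is scalar for every $A\in\Acal$.
Weaver proposed the following answer to his quantum Tur\'an problem, and showed
that the bound could not be lowered.

\begin{conjecture}[\cite{Weaver}]\label{conjecture: Weaver}
If $\Acal\subseteq M_N(\C)$ is an operator system of dimension $m$ and
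$N>(k-1)m$, then $\Acal$ has a $k$-anticlique.
\end{conjecture}

For diagonal operator systems, the conjecture follows from Tverberg's theorem
\cite{KLV,Weaver}, and for $m\leq 3$ it follows from \cite{LPS}. Liu recently
proved it for $k=2$ \cite{Liu}. For general $k$, the best bound that we know of
is Zhang's sufficient condition $N\geq km-1$ (\cite{Zhang}, as stated in
\cite{Liu}). Both of the recent proofs are variational. The equality
$\tau(k,u)=(k-1)u+1$ is a special case of Conjecture~\ref{conjecture: Weaver},
and one to which Zhang's bound does not apply
(Section~\ref{section: conjectures}). It follows from \cite{Barany} when $u=1$
and from \cite{Liu} when $k=2$. To our knowledge it was open in all other cases.

We prove two main theorems. The first determines $\tau(k,u)$ for every prime
power~$k$.

\begin{theorem}\label{theorem: Tverberg}
If $k$ is a prime power and $u\geq 1$, then $\tau(k,u)=(k-1)u+1$.
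\end{theorem}

Explicitly, given $A_{j,i}\in\Hk$ for $1\leq j\leq t$ and $1\leq i\leq u$, with
$t>(k-1)u$, there are unitaries $U_j$ and weights $\lambda_j\geq 0$ of sum~$1$
such that
\begin{equation}\label{eq: balanced}
\sum_{j=1}^{t}\lambda_j\,U_jA_{j,i}U_j^*=0\qquad\text{for } i=1,\dots,u.
\end{equation}
Thus noncommuting tuples cost no more than commuting ones, although there are
$k+1$ times as many equations to satisfy.

The second theorem is the topological statement behind the first.

\begin{theorem}\label{theorem: Borsuk-Ulam}
\mbox{}
\begin{enumerate}
\item Let $k$ be a prime power, and let $Y_1,\dots,Y_t$ be nonempty compact
$\PU(k)$-spaces. If $t>(k-1)u$, then every equivariant map
$Y_1*\dots*Y_t\to\Hk^u$ has a zero.
\item If $k$ is not a prime power and $u\geq 2$, then for every $t$ there is an
equivariant map $\PU(k)^{*t}\to\Hk^u$ with no zero.
\end{enumerate}
\end{theorem}

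\begin{remark}
Part (1) is not a consequence of connectivity. The join $\PU(k)^{*t}$ is only
$(2t-2)$-connected, so the Borsuk--Ulam theorem for elementary abelian groups
\cite{Ozaydin,Volovikov} would need $t>(k^2-1)u/2$. Instead, we carry out an
inductive construction in the manner of Dold \cite{Dold} on the level of chains,
over one of Carlson's shifted cyclic subgroups \cite{Carlson}. The new point is
to choose that subgroup so that an element $c\in\PU(k)$ rescales its generator
by a primitive $(k+1)$st root of unity. The obstruction cycles are then
eigenvectors of~$c$. But $\PU(k)$ is connected, so $c$ acts trivially on
homology. Hence only one obstruction in every $k+1$ can be nonzero, and each
of those is removed by one more join factor.
\end{remark}

The number $k-1$ is the rank of $\PU(k)$, and the same argument gives a bound in
terms of the rank for most other compact simple groups. We do not claim that it
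is optimal outside type~$A$.

\begin{theorem}\label{theorem: Lie}
Let $G$ be a compact connected simple Lie group of rank~$\ell$, with Lie
algebra~$\g$. Suppose that $G$ has type $A_\ell$ with $\ell+1$ a prime power,
type $C_\ell$ with $\ell$ a power of~$2$, or type $B_\ell$, $D_\ell$, $G_2$,
$F_4$, $E_6$, or~$E_8$. Then every list of $\ell u+1$ orbits of $G$ on $\g^u$ is
balanced.
\end{theorem}

From Theorem~\ref{theorem: Tverberg} we obtain Weaver's bound for a class of
operator systems that contains the diagonal ones, and whose blocks may be
arbitrarily far from commutative.

\begin{corollary}\label{corollary: Weaver}
Let $k$ be a prime power. Conjecture~\ref{conjecture: Weaver} holds for $\Acal$
if $\C^N$ is an orthogonal direct sum of $\Acal$-invariant subspaces $E_j$,
each of which either is a line, or has dimension at most $k$ and has its
orthogonal projection $P_j$ in~$\Acal$.
\end{corollary}

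\begin{proof}
Let $J$ be the set of indices with $\dim E_j\geq 2$. Extend the projections
$P_j$, for $j\in J$, to a basis of $\Acal$ by Hermitian matrices
$A_1,\dots,A_u$, so that $m=|J|+u$. Call $j$ \emph{usable} if $\dim E_j$ is $1$
or~$k$, and let $t$ be the number of usable indices. Then $N\leq(k-1)|J|+t$, so
the hypothesis $N>(k-1)m$ gives $t>(k-1)u$.

For each usable $j$, choose a nonzero linear map $R_j\colon\C^k\to E_j$ that is
an isometry if $\dim E_j=k$. Let $A_{j,i}$ be the traceless part of
$R_j^*A_iR_j$, and choose $\lambda_j$ and $U_j$ as in~\eqref{eq: balanced}.
(If $u=0$, any choice will do.) Put $R=\sum_j\sqrt{\lambda_j}\,R_jU_j^*$. The
subspaces $E_j$ are orthogonal and invariant, so $R\neq 0$ and
\[
R^*AR=\sum_j\lambda_j\,U_jR_j^*AR_jU_j^*\qquad\text{for } A\in\Acal.
\]
For $A=A_i$, this matrix is scalar by~\eqref{eq: balanced}. For $A=P_j$ with
$j\in J$, it is $\lambda_jI$ or~$0$. Hence it is scalar for all $A\in\Acal$.
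In particular $R^*R$ is a nonzero scalar, and a multiple of $R$ is a
$k$-anticlique.
\end{proof}

Theorem~\ref{theorem: Borsuk-Ulam} also has a nonlinear application, which is a
matrix analogue of Alon's necklace splitting theorem \cite{Alon}. Alon's theorem
itself is used in \cite{KM} to construct dynamical decoupling sequences with
pulses from a finite group. Here we allow arbitrary unitaries.

\begin{corollary}\label{corollary: necklace}
Let $k$ be a prime power, and let $f_1,\dots,f_u\colon[0,1]\to\Hk$ be integrable.
There is a step function $U\colon[0,1]\to U(k)$ with at most $(k-1)u$ jumps
such that
\[
\int_0^1U(x)f_i(x)U(x)^*\,dx=0\qquad\text{for } i=1,\dots,u.
\]
The bound on the number of jumps is optimal.
\end{corollary}

We emphasize two things that are not proved here:
Conjecture~\ref{conjecture: Weaver} for general operator systems, and the value
of $\tau(k,u)$ when $k$ is not a prime power. The last section explains what
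prevents the method from reaching them.

\bigskip

\noindent
\emph{Organization of the paper}\\
\indent Section~\ref{section: background} introduces the group-theoretic data
that the argument needs, and constructs them from Heisenberg groups and their
relatives. Section~\ref{section: joins} proves a Borsuk--Ulam theorem for any
connected group that carries such data. Section~\ref{section: orbits} proves
Theorems~\ref{theorem: Tverberg}, \ref{theorem: Borsuk-Ulam},
and~\ref{theorem: Lie}, and Corollary~\ref{corollary: necklace}.
Section~\ref{section: conjectures} discusses the remaining cases.

Given a prime $p$, we write $K$ for an algebraic closure of~$\F_p$. Chains and
homology are singular, with coefficients in~$K$, and $\epsilon$ denotes the
augmentation. The unit sphere of an orthogonal representation $W$ is
written~$S(W)$. Points of a join are written
$\lambda_1y_1\oplus\dots\oplus\lambda_ty_t$, and groups act on joins diagonally.

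\section{Background on Heisenberg groups and regular triples}
\label{section: background}

This section supplies the elementary abelian subgroups, and the elements of
their normalizers, that we use later.

Let $V$ be an elementary abelian $p$-group, regarded as a vector space
over~$\F_p$. We identify its complex characters with elements of
$\Hom(V,\F_p)$, and extend these to $K$-linear forms on $V\otimes K$. The
\emph{weights} of a real representation $W$ of $V$ are the characters that occur
in $W\otimes\C$.

\begin{definition}\label{definition: triple}
Let $G$ be a compact connected Lie group and let $W$ be an orthogonal
representation of~$G$. A \emph{regular triple of period $n$} for $W$, at the
prime~$p$, consists of the following.
\begin{enumerate}
\item An elementary abelian $p$-subgroup $V\subseteq G$.
\item An element $c\in G$, of finite order prime to~$p$, that normalizes~$V$.
\item An eigenvector $\alpha\in V\otimes K$ for conjugation by~$c$, whose
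eigenvalue $\zeta$ has multiplicative order~$n$, such that $\chi(\alpha)\neq 0$
for every weight $\chi$ of~$W$.
\end{enumerate}
\end{definition}

Condition (3) implies that $W^V=0$ and that $n$ is prime to~$p$. A regular
triple for $W$ is also one for~$W^u$.

\begin{example}\label{example: orthogonal}
Let $G=\SO(N)$ with $N\geq 3$, and let $n$ be the odd number among $N$
and~$N-1$. Take $p=2$, let $V$ be the group of diagonal matrices in~$G$, and let
$c$ permute the first $n$ coordinates cyclically. Then $V\otimes K$ is the space
of vectors in $K^N$ with coordinate sum zero. For a primitive $n$th root of
unity $\xi\in K$, let $\alpha=(1,\xi,\dots,\xi^{n-1})$, followed by a zero if $N$
is even. This is an eigenvector whose eigenvalue has order~$n$. The weights of
$\g=\Lambda^2\R^N$ take the values $\alpha_i+\alpha_j$, with $i<j$, on~$\alpha$,
and these are nonzero because the coordinates of $\alpha$ are distinct.
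So $\g$ has a regular triple of period~$n$. Note that
$\dim\g=n\lfloor N/2\rfloor$.
\end{example}

All of our other triples come from one criterion.

\begin{lemma}\label{lemma: irreducible}
Let $V\subseteq G$ be a nontrivial elementary abelian $p$-subgroup with finite
centralizer. Suppose that some element of its normalizer acts on $V$ by an
irreducible automorphism of order~$n$. Then $\g$ has a regular triple of
period~$n$.
\end{lemma}

\begin{proof}
An irreducible automorphism generates a finite field inside the endomorphism
ring of~$V$. Hence $n$ is prime to~$p$, and every eigenvalue of the automorphism
in $K$ has order~$n$. The normalizer of $V$ is finite. Raising the given element
to a suitable power of~$p$, we obtain an element $c$ of order prime to $p$ that
generates the same group of automorphisms of~$V$.

Let $\alpha$ be any eigenvector of~$c$. The characters $\chi\in\Hom(V,\F_p)$ with
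$\chi(\alpha)=0$ form a proper $c$-invariant subspace, and by irreducibility this
subspace is zero. Finally, the trivial character is not a weight of~$\g$, since
$\g^V$ is the Lie algebra of the centralizer of~$V$.
\end{proof}

For $k=p^r$, the Heisenberg group $\Gamma\subset U(k)$ is an extension
\[
1\rightarrow S^1\rightarrow\Gamma\rightarrow V\rightarrow 1,
\qquad V\cong(\Z/p)^{2r},
\]
in which $S^1$ is the group of scalars. We need three standard facts about it
\cite{Oliver}. It acts irreducibly on~$\C^k$. Its commutator is a symplectic form
on~$V$. Every automorphism of $V$ that preserves this form is induced by an
element of the normalizer of $\Gamma$ in~$U(k)$.

\begin{proposition}\label{proposition: PU triple}
If $k=p^r$, then the representation $\Hk$ of $\PU(k)$ has a regular triple of
period~$k+1$.
\end{proposition}

\begin{proof}
The representation $\Hk$ is isomorphic to the adjoint representation. By Schur's
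Lemma $\Hk^V=0$, so $V$ has finite centralizer in~$\PU(k)$.

Choose a nonzero $\delta\in\F_{k^2}$ with $\delta^k=-\delta$. The expression
$\delta(xy^k-x^ky)$ is a nonzero alternating $\F_k$-bilinear form on the plane
$\F_{k^2}$, with values in~$\F_k$. Hence
\[
\langle x,y\rangle=\Tr_{\F_k/\F_p}\bigl(\delta(xy^k-x^ky)\bigr)
\]
is a symplectic form over~$\F_p$, and we may identify $V$ with $\F_{k^2}$
equipped with this form. Let $\omega\in\F_{k^2}^{\times}$ have order $k+1$.
Multiplication by $\omega$ preserves the form, so it is induced by an element of
the normalizer. Every proper subfield of $\F_{k^2}$ has at most $k$ elements, so
$\omega$ generates $\F_{k^2}$ and acts irreducibly. Now apply
Lemma~\ref{lemma: irreducible}.
\end{proof}

For the remaining types we use the Jordan subgroups of Alekseevskii
\cite{Alekseevskii}, which are also described in \cite{KT}. The adjoint group of
each type in the table below contains an elementary abelian subgroup $V$ as
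shown. The centralizer of $V$ is finite, and its normalizer induces on $V$ the
linear group in the third column. These facts are usually stated for the complex
group, but the normalizer is finite and so is conjugate into the compact form.
\begin{equation}\label{eq: table}
\begin{array}{c|c|c|c|c}
\text{type}&V&\text{linear group}&n&\dim\g\\ \hline
C_\ell,\ \ell=2^{r-1}&(\Z/2)^{2r}&O^-_{2r}(\F_2)&2\ell+1&\ell n\\
G_2&(\Z/2)^3&\SL_3(\F_2)&7&2n\\
F_4&(\Z/3)^3&\SL_3(\F_3)&13&4n\\
E_6&(\Z/3)^3&\SL_3(\F_3)&13&6n\\
E_8&(\Z/5)^3&\SL_3(\F_5)&31&8n
\end{array}
\end{equation}
In each row, the linear group contains an irreducible element of order~$n$.
In the first row, take multiplication by an element of order $2^r+1$ in
$\F_{2^{2r}}$, which preserves the quadratic form
$\Tr_{\F_{2^r}/\F_2}(x^{2^r+1})$ of minus type. In the other rows, take
multiplication by a generator of the group of elements of norm one
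in~$\F_{p^3}$. So Lemma~\ref{lemma: irreducible} applies to every row.

The last piece of background converts the vector $\alpha$ into an element of the
group algebra~$KV$. Let $\Lambda=K[T]/(T^p)$.

\begin{lemma}\label{lemma: z}
Given a regular triple for~$W$, there is an element $z$ of the augmentation ideal
of $KV$ with the following properties.
\begin{enumerate}
\item $z^p=0$ and $czc^{-1}=\zeta z$.
\item For every weight $\chi$ of~$W$, the composite
\[
\Lambda\xrightarrow{\ T\mapsto z\ }KV\xrightarrow{\ \chi\ }K[\Z/p]
\]
is an isomorphism of augmented algebras.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I$ be the augmentation ideal. The rule $v\mapsto v-1$ gives a
$c$-equivariant isomorphism $V\otimes K\cong I/I^2$. Since $c$ has order prime
to~$p$, the vector $\alpha$ lifts to an eigenvector $z\in I$ with the same
eigenvalue. The algebra $KV$ is commutative of characteristic~$p$, and
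$(v-1)^p=0$ for all $v\in V$, so $z^p=0$.

Write $K[\Z/p]=K[y]/(y^p)$, where $1+y$ is the standard generator of~$\Z/p$.
Modulo $y^2$, the image of $v-1$ is $\chi(v)y$, and hence the image of $z$ is
$\chi(\alpha)y$. Since $\chi(\alpha)\neq0$, the composite in (2) is surjective.
Both algebras have dimension~$p$, so it is an isomorphism.
\end{proof}

\section{Equivariant maps from joins}
\label{section: joins}

This section proves the general form of our Borsuk--Ulam theorem.

\begin{theorem}\label{theorem: general}
Let $G$ be a compact connected Lie group, and let $W\neq 0$ be an orthogonal
representation with a regular triple $(V,c,\alpha)$ of period $n$ at the
prime~$p$. Suppose that $\dim W=ns$, where $s$ is an integer that is even if $p$
is odd. Let
\[
X_0\subseteq X_1\subseteq\dots\subseteq X_s
\]
be nonempty $G$-spaces such that each inclusion is zero on reduced homology.
Then there is no $V$-equivariant map $X_s\to S(W)$.
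\end{theorem}

The smallest case already shows how the proof works.

\begin{example}
Let $G=\PU(2)=\SO(3)$ and $W=\R^3$. Here $V=\{1,v_0,v_1,v_2\}$, and $c$ has order
three and sends $v_i$ to $v_{i+1}$ by conjugation. If $\zeta\in K$ is a primitive
cube root of unity, then we can take $z=v_0+\zeta^{-1}v_1+\zeta^{-2}v_2$.

Let $X_0=G$, and let $x_0$ be a $c$-invariant $0$-chain with $\epsilon(x_0)=1$.
There is a chain $x_1$ with $\partial x_1=zx_0$, and we can arrange that
$cx_1=\zeta x_1$. Then $zx_1$ is a $1$-cycle. The group $H_1(G)$ is not zero, but
$c$ acts trivially on it, whereas $c$ multiplies $zx_1$ by~$\zeta^2$. So $zx_1$
is the boundary of a chain~$x_2$. At the next step the eigenvalue is
$\zeta^3=1$, and we must pass to $G*G$ to find~$x_3$. The two steps after that
are again free. Thus each join factor is worth three dimensions, where
connectivity alone would give two.
\end{example}

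Fix a regular triple and an element $z$ as in Lemma~\ref{lemma: z}. For
$j\geq 1$, put $d_j=1$ if $j$ is odd and $d_j=p-1$ if $j$ is even.

\begin{definition}
Let $X$ be a $V$-space. A \emph{ladder of height $D$} in $X$ is a sequence of
chains $x_j\in C_j(X)$, for $0\leq j\leq D$, such that
\[
\epsilon(x_0)=1\qquad\text{and}\qquad
\partial x_j=z^{d_j}x_{j-1}\quad\text{for }1\leq j\leq D.
\]
\end{definition}

We show first that $X_s$ contains a tall ladder, and then that $S(W)$ does not.

\begin{proposition}\label{proposition: ladder exists}
Under the hypotheses of Theorem~\ref{theorem: general}, the space $X_s$ contains
a ladder of height~$ns$.
\end{proposition}

\begin{proof}
Let $w_0=0$ and $w_j=d_1+\dots+d_j$, so that $w_{2i}=pi$ and $w_{2i+1}=pi+1$.
Call an index $j\geq 1$ \emph{resonant} if $n$ divides~$w_j$. We claim that
exactly $s$ of the indices $1,\dots,ns$ are resonant. If $p=2$, then $w_j=j$ and
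the claim is clear. If $p$ is odd, then $ns/2$ is a multiple of~$n$, and $p$ is
invertible modulo~$n$. Hence $s/2$ of the even indices $2i$, with
$1\leq i\leq ns/2$, are resonant. So are $s/2$ of the odd indices $2i+1$, with
$0\leq i<ns/2$.

Let $\rho(j)$ be the number of resonant indices that are at most~$j$. By
induction on $j\leq ns$, we construct a ladder with
\[
x_j\in C_j(X_{\rho(j)})\qquad\text{and}\qquad cx_j=\zeta^{w_j}x_j.
\]
Since $c$ has finite order prime to~$p$, each chain complex $C_*(X_i)$ is the
direct sum of the eigenspaces of~$c$, and these are subcomplexes. To start, let
$x_0$ be the average of a point of $X_0$ over the group generated by~$c$.

Suppose that $x_0,\dots,x_{j-1}$ have been found, and put $y=z^{d_j}x_{j-1}$.
If $j=1$, then $\epsilon(y)=0$ because $z$ lies in the augmentation ideal.
If $j\geq 2$, then
\[
\partial y=z^{d_j+d_{j-1}}x_{j-2}=z^px_{j-2}=0.
\]
In either case, $y$ defines a class $[y]\in\widetilde H_{j-1}(X_{\rho(j-1)})$.
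The relation $czc^{-1}=\zeta z$ gives $cy=\zeta^{w_j}y$.

The element $c$ is joined to the identity by a path in~$G$, so it acts trivially
on the homology of every $G$-space. Therefore $[y]=\zeta^{w_j}[y]$. If $j$ is not
resonant, it follows that $[y]=0$, and $\rho(j)=\rho(j-1)$. If $j$ is resonant,
then $\rho(j)=\rho(j-1)+1$, and $[y]$ maps to zero in the reduced homology of
$X_{\rho(j)}$ by hypothesis. In both cases $y=\partial x$ for some
$x\in C_j(X_{\rho(j)})$. Let $x_j$ be the component of $x$ in the eigenspace
for~$\zeta^{w_j}$. Then $\partial x_j=y$, which completes the induction.
\end{proof}

\begin{proposition}\label{proposition: no ladder}
The sphere $S(W)$ contains no ladder of height $D=\dim W$.
\end{proposition}

\begin{proof}
Let $e\in H^D(V;K)=\Ext^D_{KV}(K,K)$ be the mod~$p$ Euler class of~$W$.
Restriction of scalars along $\Lambda\to KV$ defines a homomorphism
\[
\res\colon\Ext^*_{KV}(K,K)\longrightarrow\Ext^*_\Lambda(K,K)
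\]
of rings under the Yoneda product, which on the source is the cup product.
We evaluate $\res(e)$ in two ways.

First we show that $\res(e)\neq0$. If $p=2$, then $W$ is a sum of real lines on
which $V$ acts through its weights. If $p$ is odd, then, since $W^V=0$, it is a
sum of complex lines on which $V$ acts through weights. By the Whitney formula,
$e$ is a product of classes $\chi^*(b)$, where $\chi\colon V\to\Z/p$ is a weight,
and $b$ is a nonzero class in $H^1(\Z/2;K)$ or $H^2(\Z/p;K)$, respectively.
By Lemma~\ref{lemma: z}(2), the composite $\res\circ\chi^*$ is an isomorphism,
so each $\res\chi^*(b)$ is nonzero. The ring $\Ext^*_\Lambda(K,K)$ is isomorphic
to $H^*(\Z/p;K)$. It is a polynomial ring if $p=2$, and its even part is a
polynomial ring if $p$ is odd. So the product $\res(e)$ is nonzero.

Now let $C=C_*(S(W))$. The Borel cohomology $H^*_V(S(W);K)$ is the group
$\Ext^*_{KV}(C,K)$ of morphisms in the derived category of $KV$-modules, and the
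map to it from $H^*(V;K)$ is induced by $\epsilon\colon C\to K$
(see \cite[Chapter~VII]{Brown}). An Euler class vanishes on its own sphere
bundle, so $\epsilon^*(e)=0$. Restriction of scalars is exact, and therefore
\begin{equation}\label{eq: vanishing}
\epsilon^*(\res e)=0\quad\text{in }\Ext^D_\Lambda(C,K).
\end{equation}

Let $P$ be the minimal free resolution of $K$ over~$\Lambda$. It has one
generator $a_j$ in each degree, with $\partial a_j=T^{d_j}a_{j-1}$. Let
$P_{\leq D}$ be its subcomplex of terms of degree at most~$D$. A ladder of height
$D$ would define a $\Lambda$-linear chain map $P_{\leq D}\to C$, by
$a_j\mapsto x_j$, that commutes with the augmentations. By~\eqref{eq: vanishing},
the class $\res(e)$ would then lie in the kernel of
\[
\Ext^D_\Lambda(K,K)=H^D\Hom_\Lambda(P,K)\longrightarrow
H^D\Hom_\Lambda(P_{\leq D},K)=\Ext^D_\Lambda(P_{\leq D},K).
\]
But this map is an isomorphism, because all differentials in
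$\Hom_\Lambda(P,K)$ vanish. Thus $\res(e)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem: general}]
A $V$-equivariant map induces a $KV$-linear chain map that preserves
augmentations, so it carries ladders to ladders. The theorem follows from
Propositions~\ref{proposition: ladder exists} and~\ref{proposition: no ladder}.
\end{proof}

\begin{corollary}\label{corollary: joins}
Let $G$, $W$, and $s$ be as in Theorem~\ref{theorem: general}, and let
$Y_1,\dots,Y_t$ be nonempty compact $G$-spaces, with $t>s$. Then every
equivariant map $Y_1*\dots*Y_t\to W$ has a zero. In particular, every list of
more than $s$ orbits in $W$ is balanced.
\end{corollary}

\begin{proof}
Put $X_i=Y_1*\dots*Y_{i+1}$ for $0\leq i\leq s$. The inclusion
$X_{i-1}\subseteq X_i$ factors through a cone, so it is null-homotopic. A map
with no zero could be restricted to $X_s$ and normalized, contrary to
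Theorem~\ref{theorem: general}. For the last statement, let the $Y_j$ be the
given orbits, and use the map
$\lambda_1y_1\oplus\dots\oplus\lambda_ty_t\mapsto\sum_j\lambda_jy_j$.
\end{proof}

\section{Orbits of $\PU(k)$ acting on tuples}
\label{section: orbits}

We now deduce the results stated in the introduction, beginning with the
positive ones.

\begin{proof}[Proof of Theorem~\ref{theorem: Borsuk-Ulam}(1)]
By Proposition~\ref{proposition: PU triple}, the representation $W=\Hk^u$ has a
regular triple of period $n=k+1$. Its dimension is $ns$ with $s=(k-1)u$, and $s$
is even when $p$ is odd. Apply Corollary~\ref{corollary: joins}.
\end{proof}

For lower bounds we use one matrix. Let $E\in\Hk$ be the traceless part of a
projection of rank one.

\begin{lemma}\label{lemma: rank}
For any $k\geq 2$, if $\sum_{j=1}^{k-1}\lambda_jU_jEU_j^*=0$ with all
$\lambda_j\geq0$ and all $U_j$ unitary, then every $\lambda_j$ is zero.
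\end{lemma}

\begin{proof}
The equation says that a sum of $k-1$ matrices of rank at most one equals
$\frac1k\bigl(\sum_j\lambda_j\bigr)I$. So this scalar matrix is singular.
\end{proof}

\begin{TverbergTheorem}
If $k$ is a prime power and $u\geq 1$, then $\tau(k,u)=(k-1)u+1$.
\end{TverbergTheorem}

\begin{proof}
The upper bound is Theorem~\ref{theorem: Borsuk-Ulam}(1), applied to the join of
the orbits as in Corollary~\ref{corollary: joins}. For the lower bound, take
$k-1$ copies of the orbit of $(0,\dots,0,E,0,\dots,0)$ for each of the $u$
positions of~$E$. If~\eqref{eq: balanced} held for these $(k-1)u$ orbits, then
Lemma~\ref{lemma: rank}, applied in each position, would show that all of the
weights vanish. So this list is not balanced, and neither is any part of it.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary: necklace}]
Put $t=(k-1)u+1$ and $f=(f_1,\dots,f_u)$. Weights $\lambda_1,\dots,\lambda_t$
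divide $[0,1]$ into consecutive intervals $I_1,\dots,I_t$ with these lengths.
The formula
\[
\lambda_1g_1\oplus\dots\oplus\lambda_tg_t\longmapsto
\sum_{j=1}^t g_j\cdot\int_{I_j}f(x)\,dx
\]
defines a continuous equivariant map $\PU(k)^{*t}\to\Hk^u$. It has a zero by
Theorem~\ref{theorem: Borsuk-Ulam}(1). Let $U$ take a lift of $g_j$ as its value
on~$I_j$.

For optimality, let $f_i$ be equal to $E$ on the interval $((i-1)/u,i/u)$, and
zero elsewhere. By Lemma~\ref{lemma: rank}, the function $U$ must have at least
$k-1$ jumps in each of these $u$ disjoint open intervals.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem: Lie}]
The orbits depend only on~$\g$, so we may use any compact connected group with
that Lie algebra. Proposition~\ref{proposition: PU triple},
Example~\ref{example: orthogonal}, and table~\eqref{eq: table} provide, in every
case, a regular triple for $\g$ whose period $n$ satisfies $\dim\g=n\ell$.
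Whenever the prime is odd, $\ell$ is even. Apply
Corollary~\ref{corollary: joins} to $W=\g^u$, with $s=\ell u$.
\end{proof}

It remains to treat integers $k$ that are not prime powers. Here we follow a
known strategy, which is to construct an equivariant self-map of degree zero.
It is used for symmetric groups in \cite{AKS}, and the underlying appeal to
coprime indices goes back to \cite{Ozaydin}. See \cite{Bartsch} for the failure
of Borsuk--Ulam theorems for other compact Lie groups.

\begin{lemma}\label{lemma: degree zero}
If $k$ is not a prime power and $u\geq 2$, then $S=S(\Hk^u)$ has a
$\PU(k)$-equivariant self-map of degree zero.
\end{lemma}

\begin{proof}
Write $G=\PU(k)$. For $0<a<k$, let $B_a\in\Hk$ be the traceless part of a
projection of rank~$a$, rescaled to have norm one, and let
$x_a=(B_a,0,\dots,0)\in S$. The orbit $M_a$ of $x_a$ is a complex Grassmannian,
with Euler characteristic $\binom ka$, and the stabilizer $L_a$ is connected.
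The orbits $M_a$ are pairwise disjoint.

Let $\nu_a$ be the normal space to $M_a$ in $S$ at~$x_a$, and let $D_a$ be its
unit disk. The normal space to $M_a$ in $\Hk^u$ is $N_a=\R x_a\oplus\nu_a$.
Both $D_a/\partial D_a$ and the sphere $S(N_a)$, based at~$x_a$, are
$L_a$-homeomorphic to the one-point compactification of~$\nu_a$. That space is an
equivariant suspension, because $L_a$ fixes the vector
$(0,B_a,0,\dots,0)\in\nu_a$. Hence for any integer $m_a$ there is a based
$L_a$-map
\[
h_a\colon D_a/\partial D_a\longrightarrow S(N_a)
\]
of degree~$m_a$.

Choose disjoint invariant tubular neighborhoods $G\times_{L_a}D_a$ of the
orbits~$M_a$. Using slightly larger tubes, deform the identity of $S$
equivariantly to a map that agrees on each $G\times_{L_a}D_a$ with the projection
to~$M_a$. Then redefine the map on this tube by $[g,v]\mapsto g\,h_a(v)$. The two
definitions agree on the boundary, so we obtain a continuous equivariant
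map~$\varphi$.

Count local degrees over a point outside all of the~$M_a$. The modification on
the $a$th tube changes the degree by the degree of the composite
\[
G\times_{L_a}(D_a/\partial D_a)\longrightarrow G\times_{L_a}S(N_a)
\longrightarrow S.
\]
The first map is a map of oriented sphere bundles with degree $m_a$ on each
fiber. The second is the Gauss map of the unit normal bundle of
$M_a\subset\Hk^u$, whose degree is, up to sign, the Euler characteristic
of~$M_a$ \cite[\S6]{Milnor}. Therefore
\[
\deg\varphi=1+\sum_{a=1}^{k-1}\pm m_a\binom ka,
\]
with signs that do not depend on the~$m_a$. Since $k$ is not a prime power, these
binomial coefficients have no common factor, and we can choose the $m_a$ so that
$\deg\varphi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem: Borsuk-Ulam}(2)]
Keep the notation of Lemma~\ref{lemma: degree zero}. We construct equivariant
maps $G^{*t}\to S$ by induction on~$t$, starting from any orbit map $G\to S$.
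Suppose that $h\colon X\to S$ is equivariant, where $X=G^{*t}$. The map $\varphi$
is null-homotopic, so there is a nonequivariant homotopy $H_\lambda$ from
$H_0=\varphi h$ to a constant map~$H_1$. Define
\[
X*G\longrightarrow S,\qquad
(1-\lambda)x\oplus\lambda g\longmapsto g\,H_\lambda(g^{-1}x).
\]
The right side is independent of $g$ when $\lambda=0$, and independent of $x$
when $\lambda=1$. So the map is well defined, and it is equivariant by
construction.
\end{proof}

\section{Conjectures}
\label{section: conjectures}

Theorem~\ref{theorem: Borsuk-Ulam}(2) concerns nonlinear maps, and it leaves open
the following statement about convex hulls.

\begin{conjecture}\label{conjecture: all k}
For all $k\geq2$ and $u\geq 1$, we have $\tau(k,u)=(k-1)u+1$.
\end{conjecture}

We show that Conjecture~\ref{conjecture: all k} follows from
Conjecture~\ref{conjecture: Weaver}. The lower bound in the proof of
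Theorem~\ref{theorem: Tverberg} is valid for every~$k$. For the upper bound,
suppose that we are given matrices $A_{j,i}\in\Hk$, with $t>(k-1)u$. Let
$\Acal\subseteq M_{kt}(\C)$ be spanned by the $t$ projections $P_j$ onto the
summands of $(\C^k)^t$, together with the $u$ block diagonal matrices
$A_i=\bigoplus_jA_{j,i}$. Then $m=\dim\Acal\leq t+u$, so $N=kt>(k-1)m$.
If $R$ is a $k$-anticlique, then each $R^*P_jR$ is scalar, so the $j$th block of
$R$ has the form $\sqrt{\lambda_j}\,U_j^*$ with $U_j$ unitary and
$\sum_j\lambda_j=1$. The matrix $R^*A_iR=\sum_j\lambda_jU_jA_{j,i}U_j^*$ is both
scalar and traceless, which gives~\eqref{eq: balanced}.

Consequently, a counterexample to Conjecture~\ref{conjecture: all k}, whose first
open value of $k$ is~$6$, would disprove Weaver's conjecture. Note also that
$km-1=N+ku-1>N$ when $m=t+u$, so these operator systems lie outside the range of
the bound in \cite{Zhang}.

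\begin{remark}
The block structure is essential to our proof of
Corollary~\ref{corollary: Weaver}. For a general operator system, the natural
domain of the test map is the projective space of $\Hom(\C^k,\C^N)$. Its Borel
construction for $\PU(k)$ maps to $B\PU(k)$ through $BU(k)$. The Euler class of
$\Hk$ is zero in $H^*(BU(k);\F_p)$, because this ring injects into the cohomology
of the classifying space of a maximal torus, and the torus fixes a nonzero vector
of~$\Hk$. In the block diagonal case, each block can be multiplied by its own
phase, and it is this extra symmetry that replaces the projective space by a
join.
\end{remark}

\begin{example}\label{example: commuting}
The bound of Conjecture~\ref{conjecture: all k} holds for every $k$ if the
entries of each tuple commute with one another. Indeed, each orbit then meets the
space of tuples of traceless diagonal matrices, which has dimension $(k-1)u$.
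The conjugates of a diagonal tuple by permutation matrices have barycenter~$0$.
By the colorful Carath\'eodory theorem \cite{Barany}, from any $(k-1)u+1$ such
sets of conjugates one can choose one point each, so that $0$ is in the convex
hull of the chosen points. In particular, $\tau(k,1)=k$ for all~$k$.
\end{example}

\end{document}
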